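\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Transmutation kernels and global recovery of a generic radial potential from two Dirichlet spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rundell and Sacks conjectured that a radial potential in a ball is determined by the Dirichlet eigenvalues belonging to two angular momenta. We prove this for generic smooth potentials whenever the difference of the angular momenta is odd and at least three. The statement is global: a potential from a residual set shares its two spectra with no other smooth radial potential, however distant.

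The proof combines transmutation kernels of perturbed Bessel equations, their polynomial and Bessel expansions, the Mellin transform and geometric optics. We show that the two spectra are not independent, and that the variations of the relation between them separate potentials having the same data.
\end{abstract}

\section{Introduction}

This paper concerns the pair of perturbed Bessel equations
\begin{equation}\label{eq}
-u''+\Bigl(\frac{\ell_j(\ell_j+1)}{x^2}+q(x)\Bigr)u=\lambda u,\qquad x\in(0,1],\quad j=1,2,
\end{equation}
where $0\le\ell_1<\ell_2$ are integers and $q\in L_2(0,1)$ is real. Let $\lambda_{j,1}(q)<\lambda_{j,2}(q)<\dots$ be the values of $\lambda$ for which the solution behaving as $x^{\ell_j+1}$ at zero vanishes at $x=1$. They are the Dirichlet eigenvalues with angular momentum $\ell_j$ of $-\Delta+q(|X|)$ in the unit ball of $\mathbb R^3$. One such sequence leaves an infinite-dimensional manifold of potentials \cite{PT,Ser}. Rundell and Sacks \cite{RS} conjectured that two sequences determine $q$.

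Shubin Christ \cite{SC} for the pair $(0,1)$, and Carlson and Shubin \cite{CS} for all pairs with odd difference, showed that the set of potentials with two prescribed spectra is locally finite-dimensional. Gobin, Gr\'ebert, Helffer and Nicoleau \cite{GGHN} proved uniqueness in a neighborhood of $q=0$ for the pairs $(0,1)$, $(1,2)$ and $(0,3)$, and later obtained local results for Dirac systems \cite{GGHN2,GGHN3}. These theorems rest on the first derivative of the spectral map, so they cannot exclude a second potential far from the first. The global theorem of \cite{GGHN} requires infinitely many angular momenta $\ell_k$, with $\sum1/\ell_k=\infty$.

Denote by $\cC$ the Fr\'echet space of real even functions in $C^\infty[-1,1]$, restricted to $[0,1]$. These are the potentials for which $q(|X|)$ is smooth in the closed ball. A subset of $\cC$ is residual if it contains a countable intersection of open dense sets.

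\begin{theorem}\label{main}
Let $\ell_2-\ell_1$ be odd and at least $3$. There is a residual set $\mathcal G\subset\cC$ with the following property. If $q\in\mathcal G$, $\tilde q\in\cC$ and $\lambda_{j,n}(\tilde q)=\lambda_{j,n}(q)$ for $j=1,2$ and all $n$, then $\tilde q=q$.
\end{theorem}

Neither potential is assumed small, and $\tilde q$ is assumed neither generic nor close to $q$. We do not prove the conjecture for every potential. Even differences and the difference $1$ are not covered.

One step of the proof draws on the work of Kravchenko and Torba \cite{KT}. With $b_\ell(z)=zj_\ell(z)=\sqrt{\pi z/2}\,J_{\ell+1/2}(z)$ and $\lambda=\omega^2$, they write the regular solution as
\begin{equation}\label{nsbf}
u(\omega,x)=b_\ell(\omega x)+\int_0^xK(x,t)b_\ell(\omega t)\,dt=b_\ell(\omega x)+\sum_{n\ge0}\beta_n(x)j_{\ell+2n+1}(\omega x).
\end{equation}
The series comes from expanding the transmutation kernel $K$ in the functions $t^{\ell+1}P_n^{(\ell+1/2,0)}(1-2t^2/x^2)$. Their idea is to approximate the kernel by $t^{\ell+1}$ times a polynomial in $t^2$, which controls all values of $\omega$ at once.

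We use kernels of this form in Section \ref{S3}. For a polynomial perturbation of $q=0$ the Fourier--Jacobi series of the linearized kernel terminates, and the kernels for consecutive $\ell$ can be compared exactly. Elsewhere, for a general potential, we take as spectral data the function $u(\cdot,1)$ instead of its zeros. In these coordinates the second variation of the data has a kernel whose behavior near the diagonal is local and can be computed.

The argument then runs as follows. For $\ell_2-\ell_1\ge3$ the squared eigenfunctions of the two problems satisfy a linear relation
\[
g=\sum_na_n(u_{1,n}^2-1)=\sum_nb_n(u_{2,n}^2-1)
\]
with $g$ oscillating logarithmically at the endpoints. If a generic $q$ had a partner $\tilde q$, all nearby potentials would have partners, and the same coefficients would give relations $g$ at $q$ and $\tilde g$ at $\tilde q$. Comparing second variations on rapidly oscillating perturbations, we find $g=\tilde g$. Differentiating this equality once more and using the endpoint oscillation, we find $q=\tilde q$.

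Section \ref{S2} collects facts on the regular solution and the spectral map. In Section \ref{S3} we show that the differential of this map is generically injective. The relation $g$ is constructed in Section \ref{S4} (Theorem \ref{Trel}), and its second variation is expanded in Section \ref{S5}. Section \ref{S6} contains the two comparison steps (Propositions \ref{step1} and \ref{step2}), and Section \ref{S7} the proof of Theorem \ref{main}. Appendix \ref{AA} proves a closed range property, and Appendix \ref{AB} produces analytic families of partners.

\section{The regular solution and the spectral map}\label{S2}

From now on $\ell_2-\ell_1$ is odd and at least $3$. Put
\[
c_j=\ell_j(\ell_j+1),\qquad V_j=\frac{c_j}{x^2}+q,\qquad W=V_2-V_1=\frac{c_2-c_1}{x^2}.
\]
We omit $j$ when only one equation is involved, and write $\kappa=\ell+1$. Let $u_{j,n}$ be the normalized eigenfunctions, $H$ the space of real functions in $L_2(0,1)$ with zero mean, and $\cC_0=\cC\cap H$. Linear and bilinear maps, including the pairing $\langle\cdot,\cdot\rangle$, are extended to complex arguments by linearity.

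We use the following facts from \cite[Sections 2--4]{Ser}; for $\ell=0$ see \cite{PT}.
\begin{enumerate}
\item[(F1)] The sequence $S_j(q)=\bigl(\lambda_{j,n}(q)-(n+\ell_j/2)^2\pi^2+c_j-\int_0^1q\bigr)_n$ belongs to $l_2$. The map $S_j:H\to l_2$ is real analytic. Its differential $A_j(q)\zeta=(\langle\zeta,u_{j,n}^2\rangle)_n$ is onto.
\item[(F2)] $\ker A_j(q)$ consists of the $L_2$-convergent sums $\sum\xi_n(u_{j,n}^2)'$ with $(n\xi_n)\in l_2$.
\item[(F3)] $u_n(x)=\pm\sqrt2\,b_\ell((n+\ell/2)\pi x)+O(1/n)$ uniformly in $x$.
\end{enumerate}
By (F1) isospectral potentials have equal means, so we may work in $H$. Put $S=(S_1,S_2)$ and $A=(A_1,A_2)$. We have $A_j(q)^*a=\sum a_n(u_{j,n}^2-1)$, and by (F3) the operator $A(q)-A(0)$ is compact.

Let $u(\omega,x)$ be the solution asymptotic to $b_\ell(\omega x)$ at zero. Let $C(\lambda;x,y)$ be the solution in $x$ with $C=0$ and $\partial_xC=1$ at $x=y$. Put $\varrho(z)=\min(1,z)$. For $\omega\ge1$ and $y\le x$,
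\begin{equation}\label{bounds}
|u(\omega,x)|\lesssim\varrho(\omega x)^\kappa,\qquad|C(\omega^2;x,y)|\lesssim\omega^{-1}\bigl(\varrho(\omega x)/\varrho(\omega y)\bigr)^\kappa .
\end{equation}
These bounds follow from \cite[Lemmas 2.2 and A.1]{KST} by successive approximations.

The characteristic function $\Delta(\omega^2;q)=\omega^{-\kappa}u(\omega,1)$ is entire of order $1/2$ in $\omega^2$. Its zeros are the eigenvalues and are simple, and $u(\omega,1)=b_\ell(\omega)+O(1/\omega)$ \cite{KST}. By Hadamard's theorem $\Delta$ is determined by the spectrum.

\begin{lemma}\label{Lprod}
Let $q\in\cC_0$. As $\omega\to+\infty$, uniformly on compact subsets of $(0,1)$,
\[
\omega\,C(\omega^2;1,x)u(\omega,x)\sim\tfrac12\Re\bigl((-i)^\ell e^{i\omega(2x-1)}P(x,\omega)\bigr)+\Re\bigl(e^{i\omega}P^0(x,\omega)\bigr).
\]
Here $P$ and $P^0$ are asymptotic series in $1/\omega$ with smooth coefficients, the leading coefficient of $P^0$ is constant, and
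\[
P=1+\frac{i\,p(x)}\omega+\dots,\qquad p(x)=\int_x^1q+\frac cx-\frac c2 .
\]
\end{lemma}

\begin{proof}
We use the Bessel expansion of \cite{CFH}, see also \cite[Section 2]{KT}. The functions $e_k=(x/\omega)^kb_{\ell+k}(\omega x)$ satisfy
\[
e_k'=xe_{k-1}-\ell e_k/x,\qquad-e_k''+(c/x^2-\omega^2)e_k=-2ke_{k-1}.
\]
Define smooth even functions by $h_0=1$ and
\[
2\bigl(xh_{k+1}'+(k+1)h_{k+1}\bigr)=-h_k''+2\ell h_k'/x+qh_k .
\]
Then $\sum_{k\le N}h_ke_k$ solves the equation up to a bounded multiple of $e_N$. By \eqref{bounds} it differs from $u$ by $O(\omega^{-N-1})$. Since $xh_1=\frac12\int_0^xq$, Hankel's expansion gives
\[
u\sim\Re\Bigl[e^{i(\omega x-\pi\kappa/2)}\Bigl(1+\frac i{2\omega}\Bigl(\frac cx-\int_0^xq\Bigr)+\dots\Bigr)\Bigr].
\]
The Liouville--Green expansion \cite[Chapter 10]{Olver} gives
\[
\omega C(\omega^2;1,x)\sim\Re\Bigl[ie^{i\omega(x-1)}\Bigl(1+\frac i{2\omega}\int_x^1V+\dots\Bigr)\Bigr].
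\]
It remains to multiply these expansions and use $\int_0^1q=0$.
\end{proof}

Fix $q\in H$ with eigenvalues $\lambda_n=\omega_n^2$. We sample the characteristic function of a variable potential $v\in H$ at these fixed points:
\[
D(v)=\bigl(-\Delta(\lambda_n;v)/\partial_\lambda\Delta(\lambda_n;q)\bigr)_n .
\]
This gives two maps $D_1,D_2$. Each $D_j$ depends on $q$ only through $S_j(q)$, and is constant on the level sets of $S_j$. By (F1) these level sets are manifolds, so
\begin{equation}\label{kers}
\ker A_j(v)\subset\ker dD_j(v).
\end{equation}

\begin{lemma}\label{LD}
The map $D_j:H\to l_2$ is analytic and $dD_j(q)=A_j(q)$. The $n$th component of $d^2D_j(q)$ is the bilinear form with the symmetric kernel
\[
k_{j,n}(x,y)=u_{j,n}(x)\,C_j(\lambda_{j,n};x,y)\,u_{j,n}(y),\qquad y\le x,
\]
and $|k_{j,n}|\lesssim1/n$. If $\lambda_n\ge1$, then
\begin{equation}\label{eps}
u_n(x)^2=\varepsilon_n\,\omega_nC(\lambda_n;1,x)u(\omega_n,x),\qquad\varepsilon_n=-2/\partial_\omega u(\omega_n,1),
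\end{equation}
where the $\varepsilon_n$ are bounded and are determined by the spectrum.
\end{lemma}

\begin{proof}
The regular solution $\phi$ for $q+\zeta$ satisfies $\phi=\phi_q+\int_0^xC(\lambda;x,y)\zeta(y)\phi(y)\,dy$. Differentiating $\Delta(\lambda_n(v);v)=0$ gives $dD(q)=A(q)$, and with it \eqref{eps}. The function $C(\lambda_n;1,\cdot)$ is a multiple of $u_n$. Iteration of the integral equation therefore gives the $n$th component of $D(q+\zeta)$ as
\[
\sum_{k\ge1}\int_{x_1<\dots<x_k}u_n(x_k)C(\lambda_n;x_k,x_{k-1})\cdots C(\lambda_n;x_2,x_1)u_n(x_1)\prod_{l=1}^k\zeta(x_l)\,dx .
\]
By \eqref{bounds} the $k$th term is at most $n^{1-k}(\mathrm{const}\,\|\zeta\|)^k/k!$. Hence the terms with $k\ge2$ form an entire series with values in $l_2$.
\end{proof}

\section{Polynomial kernels and injectivity of the differential}\label{S3}

By Proposition \ref{Pclosed} of Appendix \ref{AA}, the operator $A(q)$ has finite-dimensional kernel and closed range for every $q\in H$. We need one point at which it is injective. For the pairs $(0,1)$, $(0,2)$, $(1,2)$ and $(0,3)$ the next statement is proved in \cite{GGHN} by another method.

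\begin{proposition}\label{Pinj}
The operator $A(0)$ is injective.
\end{proposition}

\begin{proof}
\emph{The kernels.} For $\zeta=x^{2k}$ and $0<t\le x\le1$ put
\[
K_\ell(x,t)=\frac{x^{2k+1}}{4k+2}\Bigl(\frac tx\Bigr)^{\kappa}F_\ell\Bigl(1-\frac{t^2}{x^2}\Bigr),\qquad
F_\ell(z)=\sum_{n=0}^k\frac{(-k)_n(\kappa-k-\frac12)_n}{(-2k)_n\,n!}z^n .
\]
Extend the definition linearly to even polynomials $\zeta$. Put $Q(x)=\frac12\int_0^x\zeta$ and $Z=t^{-2}-x^{-2}$. The hypergeometric equation shows that $K=K_\ell$ satisfies
\[
K_{xx}-K_{tt}+cZK=0,\qquad K(x,x)=Q(x).
\]
Thus $K$ is the first variation at $q=0$ of the kernel in \eqref{nsbf}, and its Fourier--Jacobi series is finite. Indeed, integration by parts shows that $\phi(x)=\int_0^xK(x,t)b_\ell(\omega t)\,dt$ solves
\begin{equation}\label{var}
-\phi''+(c/x^2-\omega^2)\phi=-\zeta\,b_\ell(\omega x).
\end{equation}
If $b_\ell(\omega)=0$, Green's formula gives
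\begin{equation}\label{FB}
\omega b_\ell'(\omega)\int_0^1K(1,t)b_\ell(\omega t)\,dt=-\int_0^1\zeta(x)b_\ell(\omega x)^2dx .
\end{equation}

\emph{Energy identities.} With $\mathcal E_\pm=K_x^2+K_t^2\pm cZK^2$ we have
\[
\partial_x\mathcal E_+-\partial_t(2K_xK_t)=2cK^2/x^3,\qquad
\partial_x(x\mathcal E_++2tK_xK_t)=\partial_t(2xK_xK_t+t\mathcal E_-).
\]
The fluxes through $t=0$ vanish. Let $M_\ell=2c\iint K_\ell^2x^{-3}$, where double integrals are taken over $0<t<x<1$. Then
\begin{equation}\label{energy}
\int_0^1\mathcal E_+(1,t)\,dt=\int_0^1Q'^2+M_\ell,\qquad
\int_0^x(x\mathcal E_++2tK_xK_t)\,dt=2\int_0^xsQ'(s)^2ds .
\end{equation}
Since $x(x\mathcal E_++2tK_xK_t)\ge(xK_x+tK_t)^2$, the second identity and Hardy's inequality on rays give
\[
\iint K^2x^{-3}\le4\iint(xK_x+tK_t)^2x^{-3}\le8\int_0^1Q'^2 .
\]
The first identity now bounds $K(1,\cdot)$ in $W_2^1$ and $K_x(1,\cdot)$ in $L_2$ by a multiple of $\|\zeta\|$. So $K_\ell$ and these traces extend by continuity to all $\zeta\in L_2$. Formulas \eqref{var} and \eqref{FB} remain valid, as does the following consequence of \eqref{energy}:
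\begin{equation}\label{virial}
M_\ell=\int_0^1(2x-1)Q'^2dx-2\int_0^1t\,(K_xK_t)(1,t)\,dt .
\end{equation}

\emph{Comparison of $\ell$ and $\ell+1$.} Let $\zeta$ be an even polynomial again. With $\alpha=k+\frac12$, Gauss's contiguous relations read
\begin{align*}
(\kappa-\alpha)F_{\ell+1}&=zF_\ell'+(\kappa-\alpha)F_\ell,\\
(\kappa+\alpha)F_\ell&=(\kappa+\alpha-kz)F_{\ell+1}-z(1-z)F_{\ell+1}' .
\end{align*}
Put $\mathsf D=x\partial_x+t\partial_t$, $\Lambda=x\partial_t+t\partial_x$ and $\nu=x/t+t/x$. The two relations become
\[
(2\kappa-\mathsf D)K_{\ell+1}=(\kappa\nu-\Lambda)K_\ell,\qquad(2\kappa+\mathsf D)K_\ell=(\kappa\nu+\Lambda)K_{\ell+1},
\]
and in this form they do not involve $k$. Subtracting them, we obtain for $\Sigma=K_\ell+K_{\ell+1}$
\[
(x-t)(\Sigma_x-\Sigma_t)=-\kappa\frac{(x+t)^2}{xt}(K_\ell-K_{\ell+1}).
\]
Therefore
\[
\kappa\frac{K_{\ell+1}^2-K_\ell^2}{x^3}=\frac\mu2(\partial_x-\partial_t)\Sigma^2,\qquad\mu=\frac{t(x-t)}{x^2(x+t)^2}.
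\]
The function $\mu$ is nonnegative and vanishes for $t=0$ and $t=x$. Also $\mu_x-\mu_t\le2t/(x^2(x+t)^2)\le1/(2x^3)$. Integrating by parts, we see that the integral of the left side is at least
\[
-\tfrac14\iint\Sigma^2x^{-3}\ge-\tfrac12\iint(K_\ell^2+K_{\ell+1}^2)x^{-3}.
\]
Hence
\begin{equation}\label{mono}
M_{\ell+1}-M_\ell=2\kappa\iint\frac{K_\ell^2+K_{\ell+1}^2+\kappa(K_{\ell+1}^2-K_\ell^2)}{x^3}\ge\kappa\iint\frac{K_\ell^2+K_{\ell+1}^2}{x^3}.
\end{equation}
By continuity this holds for all $\zeta\in L_2$.

Now let $A(0)\zeta=0$. By \eqref{FB} and the completeness of the Fourier--Bessel system, $K_{\ell_j}(1,\cdot)=0$ for $j=1,2$. So $M_{\ell_1}=M_{\ell_2}$ by \eqref{virial}. Summing \eqref{mono} over $\ell_1\le\ell<\ell_2$ gives $K_{\ell_1}=0$, and \eqref{var} gives $\zeta=0$.
\end{proof}

\begin{corollary}\label{CU}
The set $\cU=\{q\in H: A(q)\text{ is bounded below}\}$ is open, and $\cU\cap\cC_0$ is dense in $\cC_0$.
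\end{corollary}

\begin{proof}
Openness is clear. Let $\Pi$ be a bounded left inverse of $A(0)$. The operator $\Pi A(tq)$ is analytic in $t\in\mathbb R$, differs from $I$ by a compact operator, and equals $I$ at $t=0$. By the analytic Fredholm theorem $tq\in\cU$ for all $t$ outside a discrete set.
\end{proof}

\section{A relation between the squared eigenfunctions}\label{S4}

A \emph{relation} at $q$ is a function $g\in H$ of the form
\[
g=A_1(q)^*a=A_2(q)^*b,\qquad a,b\in l_2 .
\]
The last equality says that $(a,-b)$ is orthogonal to the range of $A(q)$. For $\Re s<-1/2$ put
\[
m_0(s)=\int_0^1g(x)x^{-s-1}dx,\qquad m_1(s)=\int_0^1g(1-x)x^{-s-1}dx .
\]
Since $\ell_2-\ell_1\ge3$, there is $\tau>0$ with $\sum_{r=\ell_1+1}^{\ell_2}\arctan(\tau/2r)=\pi$. It follows that
\[
\theta_1(i\tau)=\theta_2(i\tau)\ne0,\qquad\text{where}\quad\theta_j(s)=\prod_{r=1}^{\ell_j}\frac{2r+s}{2r-s}.
\]
The Mellin transform is used below as in Kondrat'ev's analysis of corners \cite{Kon}.

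\begin{theorem}\label{Trel}
Let $q\in\cC_0$. For every relation at $q$ the function $m_1$ extends meromorphically to $\Re s<1/2$. There is a relation for which it has a pole at $i\tau$.
\end{theorem}

\begin{proof}
Choose $k_0\ge1$ so large that $-k_0^2$ lies below both spectra. For $k\ge k_0$ let
\[
G_j(k,x)=\sum_n\frac{u_{j,n}(x)^2}{\lambda_{j,n}+k^2}
\]
be the diagonal of the Green function. By (F2), $\partial_xG_j(k,\cdot)\in\ker A_j(q)$. Put $\Xi_\ell(z)=zI_{\ell+1/2}(z)K_{\ell+1/2}(z)$, where $I$ and $K$ now denote modified Bessel functions. The derivative $\Xi_\ell'$ is bounded and is $O(z^{-3})$ at infinity. We claim that
\begin{equation}\label{green}
\partial_xG(k,x)=\Xi_\ell'(kx)-e^{-2k(1-x)}+O(k^{-3/2})\quad\text{in }L_2(0,1).
\end{equation}
For $q=0$ we have
\[
G=k^{-1}\Xi_\ell(kx)-xI_{\ell+1/2}(kx)^2K_{\ell+1/2}(k)/I_{\ell+1/2}(k).
\]
The derivative of the subtracted term is $e^{-2k(1-x)}(1+O(1/(1+kx)))$, which gives \eqref{green}. The free Green function is $O(k^{-1}e^{-k|x-y|})$ and its first derivatives are $O(e^{-k|x-y|})$. By the resolvent series, a bounded potential therefore changes $\partial_xG$ by $O(k^{-2})$. This proves the claim.

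We have $\Xi_0'=e^{-2z}$, and the Bessel recurrences give $(z\partial_z-2\kappa)\Xi_\ell=-(z\partial_z+2\kappa)\Xi_{\ell+1}$. Hence
\[
\int_0^\infty z^s\Xi_{\ell_j}'(z)\,dz=2^{-s-1}\Gamma(s+1)\theta_j(s),\qquad-1<\Re s<0 .
\]
For $-1<\Re s<1/2$ define
\[
g_j^s=\sum_nf_s(\lambda_{j,n})(u_{j,n}^2-1),\qquad f_s(\lambda)=\frac{2^{s+1}}{\Gamma(s+1)}\int_{k_0}^\infty\frac{k^s\,dk}{\lambda+k^2}.
\]
Since $f_s(\lambda_{j,n})=O(n^{\Re s-1})$, this is a holomorphic family in the range of $A_j(q)^*$. For $\Re s<-1/2$ we may integrate \eqref{green} in $L_2$. We find that $(g_j^s)'\in\ker A_j(q)$ and
\begin{equation}\label{quasi}
(g_j^s)'=\theta_j(s)x^{-s-1}-(1-x)^{-s-1}+r_j^s ,
\end{equation}
where $r_j^s$ is an $L_2$-valued function holomorphic in the whole strip $-1<\Re s<1/2$. By continuation \eqref{quasi} holds throughout the strip, in the sense of distributions on $(0,1)$.

A relation $g$ is orthogonal to both kernels, so
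\[
\theta_j(s)m_0(s)-m_1(s)+\langle g,r_j^s\rangle=0,\qquad j=1,2,\quad-1<\Re s<-1/2 .
\]
Solving these equations gives the continuation
\[
m_1(s)=\langle g,r_1^s\rangle-\frac{\theta_1(s)\langle g,r_1^s-r_2^s\rangle}{\theta_1(s)-\theta_2(s)} .
\]
Put $r=r_1^{i\tau}-r_2^{i\tau}$. If $\langle g,r\rangle\ne0$ for some relation, we have the required pole.

Suppose then that $\langle g,r\rangle=0$ for all relations. For $\Re s<-1/2$ the function \eqref{quasi} has zero mean. Hence $\int_0^1r_j^s=(\theta_j(s)-1)/s$ in the whole strip, and $r$ has zero mean. By our assumption $(A_1(q)r,0)$ is annihilated by the orthogonal complement of the range of $A(q)$. This range is closed, so $(A_1(q)r,0)=-A(q)\zeta_2$ for some $\zeta_2$. With $\zeta_1=r+\zeta_2$ we have $\zeta_j\in\ker A_j(q)$.

By (F2) the primitive $Z_j$ of $\zeta_j$ with zero mean belongs to the range of $A_j(q)^*$. By \eqref{quasi} the functions $g_1^{i\tau}-Z_1$ and $g_2^{i\tau}-Z_2$ have equal derivatives and zero means. So they coincide and form a complex relation $g$. Again by \eqref{quasi},
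\[
\overline{g(1-x)}=\frac{x^{i\tau}}{i\tau}+\mathrm{const}+O(x^{1/2}),\qquad x\to0 .
\]
Thus the function $m_1$ associated with $\bar g$ has a pole at $i\tau$. The same is then true for $\Re g$ or for $\Im g$.
\end{proof}

\section{The second variation near the diagonal}\label{S5}

To a relation $g$ with coefficients $a,b$ we attach the bounded symmetric kernels
\[
B_1=\sum_na_nk_{1,n},\qquad B_2=\sum_nb_nk_{2,n},\qquad B=B_1-B_2 .
\]
The same letters denote the corresponding bilinear forms. By Lemma \ref{LD}, $B_1=\langle a,d^2D_1(q)\rangle$ and $B_2=\langle b,d^2D_2(q)\rangle$. Put
\[
N(\delta)=\int_{1-\delta}^1g=O(\delta^{1/2}),\qquad w(x)=\int_x^1W'g .
\]

\begin{lemma}\label{Lker}
Let $q\in\cC_0$. For $x$ in a compact subset of $(0,1)$ and $\delta=x-y\to+0$,
\begin{align}
B_1(x,y)&=\int_y^xg-N(\delta)+O(\delta^{5/2}),\label{B1}\\
B(x,y)&=\tfrac13\delta^3w(x)+\bigl(W(1)-W(x)\bigr)L(\delta)+O(\delta^{7/2}),\label{B}
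\end{align}
where $L(\delta)=O(\delta^{5/2})$ does not depend on $x$.
\end{lemma}

\begin{proof}
Put $F_1(x,t)=\sum a_nu_{1,n}(x)u_{1,n}(t)$, and define $F_2$ likewise from $b$. By (F3) these series converge in $L_2(dt)$ uniformly in $x$.

For fixed $y$ the function $\phi(x,t)=C(\lambda_n;x,y)u_n(t)$ satisfies
\[
\phi_{xx}-\phi_{tt}=(V(x)-V(t))\phi,\qquad\phi(y,t)=0,\quad\phi_x(y,t)=u_n(t).
\]
The triangle of dependence of the point $(x,y)$ has area $\delta^2$, and $V(x')-V(t')=O(\delta)$ on it. Iterating d'Alembert's formula, we get $\phi(x,y)=\int_{y-\delta}^{y+\delta}\mathcal R(x,y,t)u_n(t)\,dt$, where $\mathcal R=\frac12+O(\delta^3)$ does not depend on $n$. Multiply by $u_n(x)$ and sum with the coefficients of the relation. The Cauchy--Schwarz inequality gives
\begin{equation}\label{BF}
B_j(x,y)=\frac12\int_0^{2\delta}F_j(x,x-s)\,ds+O(\delta^{7/2}).
\end{equation}

In the coordinates $\xi=(x+t)/2$, $s=x-t$, each partial sum of $F_j$ satisfies
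\[
F_{\xi s}=\tfrac12U_jF,\qquad U_j=V_j(\xi+s/2)-V_j(\xi-s/2)=O(s),
\]
and vanishes for $\xi+s/2=1$. Integrate this equation over $[\xi,1-s/2]\times[0,s]$. After subtraction of constants, the restrictions of the partial sums to $s=0$ tend to $g$ in $L_2$. The constants cancel, and in the limit
\begin{equation}\label{F}
F_j=g(\xi)-g(1-s/2)+E_j,\qquad E_j=-\frac12\int_\xi^{1-s/2}\!\!\int_0^sU_jF_j\,ds'd\xi'=O(s^{3/2}).
\end{equation}
For each $x$ this holds for almost every small $s$. Together with \eqref{BF} it proves \eqref{B1}.

Now insert \eqref{F} into the integral defining $E_j$, and use $U_2-U_1=s'W'(\xi')+O(s'^2)$. Since $\xi=x-s/2$ and $g\in L_2$,
\[
E_1-E_2=\tfrac14s^2w(x)-\tfrac12\bigl(W(1)-W(x)\bigr)\int_0^ss'g(1-s'/2)\,ds'+O(s^{5/2}).
\]
The last integral is $O(s^{3/2})$. As $F_1-F_2=E_1-E_2$, formula \eqref{BF} yields \eqref{B}.
\end{proof}

\section{Comparison of two potentials by wave packets}\label{S6}

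Let $\mathcal I$ be one of the intervals $(0,\frac12)$ and $(\frac12,1)$. An \emph{amplitude} is a polynomial in $1/\Omega$ with coefficients in $C_0^\infty(\mathcal I)$. Two amplitudes $\alpha,\beta$ define the \emph{packet}
\[
\zeta(x)=\alpha(x,\Omega)e^{i\Omega(2x-1)}+\beta(1-x,\Omega)e^{-i\Omega(2x-1)},\qquad\Omega\to+\infty .
\]
It has \emph{order} $k$ if $\alpha,\beta=O(\Omega^{-k})$. Its mean decays faster than any power of $\Omega$, and we subtract the mean whenever an argument from $H$ is required. A quantity is \emph{negligible} if its norm is $O(\Omega^{-6})$.

For an amplitude $\gamma$ let $d_j[\gamma]$ be the sequence with entries
\[
\frac{i^{\ell_j}\varepsilon_{j,n}}4\int\gamma(x,\Omega)e^{i(\Omega-\omega_{j,n})(2x-1)}dx ,
\]
the entries with $\lambda_{j,n}<1$ being zero. The map $d_j$ depends only on the spectrum.

\begin{lemma}\label{Lpack}
Let $q\in\cC_0$, and let $p_j$ be as in Lemma \ref{Lprod}. For every packet $\zeta$ there are amplitudes $\gamma_1,\gamma_2$ such that $A_j(q)\zeta-d_j[\gamma_j]$ is negligible and
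\begin{equation}\label{gamma}
\gamma_j=\alpha+(-1)^{\ell_j}\beta-\frac i\Omega\Bigl(p_j(x)\alpha-(-1)^{\ell_j}p_j(1-x)\beta\Bigr)+O(\Omega^{-2}).
\end{equation}
Conversely, given amplitudes $\gamma_1,\gamma_2=O(\Omega^{-k})$, there is a packet of order $k$ with these properties.
\end{lemma}

\begin{proof}
We must compute $\langle\zeta,u_n^2-1\rangle$. For $\lambda_n\le\Omega$ the $l$th derivative of $u_n^2$ is $O(\Omega^{l/2})$ on the support of $\zeta$. Integration by parts shows that these entries, and those of $d[\gamma]$, are negligible.

For $\lambda_n>\Omega$ use \eqref{eps} and sufficiently many terms from Lemma \ref{Lprod}. By (F3) the part of $u_n^2-1$ that does not oscillate in $x$ is $O(1/n)$, as are its derivatives. Its contribution is negligible, and so is that of the terms with phase $\pm(\Omega+\omega_n)(2x-1)$. Substitute $x\mapsto1-x$ in the term containing $\beta$. What remains is the entry of $d[\gamma]$ with $\gamma$ replaced by
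\[
\alpha\,\overline{P(x,\omega_n)}+(-1)^\ell\beta\,P(1-x,\omega_n).
\]
The entries with $|\omega_n-\Omega|>\Omega^{1/2}$ are negligible. In the others, expand the powers of $1/\omega_n$ about $\Omega$ and convert powers of $\omega_n-\Omega$ into $x$-derivatives by integration by parts. This gives \eqref{gamma}.

The coefficient of $\Omega^{-l}$ in $\gamma_j$ equals $\alpha_l+(-1)^{\ell_j}\beta_l$ plus differential expressions in the preceding coefficients of $\alpha$ and $\beta$. Since $\ell_1$ and $\ell_2$ have opposite parities, we can solve successively for $\alpha_l$ and $\beta_l$.
\end{proof}

Fix $\chi\in C_0^\infty(0,\infty)$ with $\chi\ge0$ and $\chi\not\equiv0$. We average over $\Omega$ by setting $[\Phi]_R=\int\Phi(R\Omega)\chi(\Omega)\,d\Omega$. We also need the Schwartz functions
\[
X_k(z)=\int\chi(\Omega)\Omega^{-k}e^{2i\Omega z}d\Omega .
\]

\begin{lemma}\label{Lav}
Let $M$ be a linear combination of kernels of the type $B_1$, $B_2$ for potentials in $\cC_0$. Suppose that $M=O(|x-y|^\vartheta)$ locally in $(0,1)^2$. If $\zeta$ and $\eta$ are packets of orders $k$ and $k'$, then
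\[
[M(\zeta,\bar\eta)]_R=O(R^{-1-\vartheta-k-k'})+O(R^{-6}),\qquad R\to\infty .
\]
\end{lemma}

\begin{proof}
The product $\zeta(x)\bar\eta(y)$ consists of terms with the phases $\pm2\Omega(x-y)$ and $\pm2\Omega(x+y-1)$. Averaging turns those of the first kind into compactly supported smooth multiples of $R^{-l}X_l(\pm R(x-y))$ with $l\ge k+k'$. These give the stated bound.

In the terms of the second kind $x$ and $y$ range over disjoint compact sets, and we may assume $x>y$. On a compact interval there is a solution $E$ with a Liouville--Green expansion $e^{i\omega_nx}(1+\dots)$. The function $u_n$ is a bounded linear combination of $E$ and $\bar E$, while $C(\lambda_n;x,y)$ is $\Im(E(x)\bar E(y))$ times a constant of size $1/n$. So the expansion of $k_n$ contains only the phases $\pm2\omega_nx$, $\pm2\omega_ny$, $\pm2\omega_n(x-y)$ and $0$. Added to $\pm2\Omega(x+y)$, each of them has gradient of size $\Omega+\omega_n$. Integration by parts shows that these terms are negligible. The indices with $\lambda_n\le\Omega$ are treated as in Lemma \ref{Lpack}.
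\end{proof}

In the rest of the section we assume the following.
\begin{equation}\label{hyp}
\begin{gathered}
q\in\cC_0\cap\cU,\quad\tilde q\in\cC_0,\quad\text{and $\sigma$ is an analytic map from a}\\
\text{neighborhood of $q$ in $H$ to $H$ with }\sigma(q)=\tilde q,\ \ S\circ\sigma=S .
\end{gathered}
\end{equation}
Put $T=d\sigma(q)$. Since $A(q)=A(\tilde q)T$, the operator $T$ is injective. The operator $A(\tilde q)(T-I)=A(q)-A(\tilde q)$ is compact, so $T-I$ is compact by Proposition \ref{Pclosed}. Hence $T$ is invertible and $\tilde q\in\cU$.

The potentials $q$ and $\tilde q$ define the same maps $D_j$ and $d_j$, and $D_j\circ\sigma=D_j$. If $\tilde g=A_1(\tilde q)^*a=A_2(\tilde q)^*b$ is a relation at $\tilde q$, then $g=T^*\tilde g$ is a relation at $q$ with the same coefficients. A tilde will mark the objects attached to $\tilde q$ and $\tilde g$.

Take real functions $\alpha_1,\alpha_2\in C_0^\infty(\mathcal I)$ and the packets
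\[
\zeta=\alpha_1(x)e^{i\Omega(2x-1)},\qquad\eta=\alpha_2(x)e^{i\Omega(2x-1)} .
\]
Apply Lemma \ref{Lpack} at $q$ and its converse part at $\tilde q$. Since $A(\tilde q)$ is bounded below, we get
\begin{equation}\label{T}
T\zeta=\zeta-\frac{i\rho}\Omega\zeta+(\text{a packet of order }2)+(\text{negligible}),\qquad\rho(x)=\int_x^1(q-\tilde q),
\end{equation}
and the same formula for $\eta$.

\begin{proposition}\label{step1}
Under assumption \eqref{hyp}, $T^*\tilde g=\tilde g$ for every relation $\tilde g$ at $\tilde q$.
\end{proposition}

\begin{proof}
Differentiate $D_j\circ\sigma=D_j$ twice at $q$ and pair the result with $(a,-b)$. The term containing $d^2\sigma$ lies in the range of $A(\tilde q)$ and drops out. Thus $B(\zeta,\bar\eta)=\tilde B(T\zeta,T\bar\eta)$. We have $\tilde B=O(|x-y|^{5/2})$ by \eqref{B}, so \eqref{T} and Lemma \ref{Lav} give
\[
\iint(B-\tilde B)(x,y)\,\alpha_1(x)\alpha_2(y)X_0(R(x-y))\,dx\,dy=O(R^{-9/2}).
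\]
Choose $\alpha_1$ orthogonal to $W(1)-W$, and $\alpha_2=1$ near the support of $\alpha_1$. Since $w$ is H\"older continuous of order $1/2$, formula \eqref{B} also holds for $y>x$, with $\delta=|x-y|$. The terms with $L$ and $\tilde L$ disappear on integration in $x$. We obtain
\[
\frac1{3R^4}\int|z|^3X_0(z)\,dz\int(w-\tilde w)\alpha_1\,dx=O(R^{-9/2}).
\]
Here $\int|z|^3X_0\,dz=12\int\chi(\Omega)(2\Omega)^{-4}d\Omega>0$, so the second integral is zero.

Therefore $w-\tilde w$ is a constant multiple of $W(1)-W$ on each half of $(0,1)$. By continuity at $x=1/2$ the two constants agree. Differentiation shows that $g-\tilde g$ is constant. It has zero mean, so $g=\tilde g$.
\end{proof}

\begin{proposition}\label{step2}
Assume \eqref{hyp}. Suppose that for all $v\in H$ near $q$ the operator $d\sigma(v)^*$ fixes every relation at $\sigma(v)$. Then $\tilde q=q$.
\end{proposition}

\begin{proof}
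By Theorem \ref{Trel} there is a relation $\tilde g$ at $\tilde q$, with coefficients $a,b$, whose function $m_1$ has a pole at $i\tau$. By hypothesis $g=\tilde g$.

Put $D=(D_1,D_2)$. For $v$ near $q$ the operator $dD(\sigma(v))$ is bounded below. Projecting $(a,-b)$ onto the orthogonal complement of its range gives an analytic family $(a(v),-b(v))$. The function
\[
dD_1(\sigma(v))^*a(v)=dD_2(\sigma(v))^*b(v)
\]
is orthogonal to both spaces $\ker A_j(\sigma(v))$ by \eqref{kers}. By (F1) it is thus a relation at $\sigma(v)$. Applying $d\sigma(v)^*$ and the chain rule, we get
\begin{equation}\label{fam}
dD_1(v)^*a(v)=dD_2(v)^*b(v)=dD_1(\sigma(v))^*a(v).
\end{equation}
Differentiate \eqref{fam} at $q$ in the direction $\zeta$. The derivatives $\dot a$ and $\dot b$ are bounded in $l_2$ uniformly in $\Omega$. For any packet $\eta_1$ we obtain
\begin{align}
\langle\dot a,A_1(q)\bar\eta_1\rangle-\langle\dot b,A_2(q)\bar\eta_1\rangle+B(\zeta,\bar\eta_1)&=0,\label{d1}\\
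\langle\dot a,(A_1(q)-A_1(\tilde q))\bar\eta\rangle+B_1(\zeta,\bar\eta)-\tilde B_1(T\zeta,\bar\eta)&=0 .\label{d2}
\end{align}
By Lemma \ref{Lpack} we can choose $\eta_1$ of order $1$ so that, up to negligible terms,
\[
A_1(q)\eta_1=(A_1(q)-A_1(\tilde q))\eta,\qquad A_2(q)\eta_1=0 .
\]
Subtracting \eqref{d1} from \eqref{d2} then gives
\[
\tilde B_1(T\zeta-\zeta,\bar\eta)=(B_1-\tilde B_1)(\zeta,\bar\eta)-B(\zeta,\bar\eta_1)+O(\Omega^{-6}).
\]

Since $g=\tilde g$, both kernels on the right are $O(|x-y|^{5/2})$ by Lemma \ref{Lker}. By Lemma \ref{Lav} the average of the right side is $O(R^{-7/2})$. As $\tilde B_1=O(|x-y|^{1/2})$, the packet of order $2$ in \eqref{T} also contributes $O(R^{-7/2})$. With $\psi=\rho\alpha_1$ we are left with
\begin{equation}\label{left}
\iint\tilde B_1(x,y)\,\psi(x)\alpha_2(y)X_1(R(x-y))\,dx\,dy=O(R^{-5/2}).
\end{equation}

Suppose that $\rho\not\equiv0$. Choose $\mathcal I$ and $\alpha_1$ so that $\int\psi=1$, and take $\alpha_2=1$ near the support of $\alpha_1$. Insert \eqref{B1} into \eqref{left}. Since $\psi$ is smooth,
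\[
\int\psi(x)\int_{x-\delta}^xg\,dx=\delta\int\psi g+O(\delta^2),
\]
and the same holds with $\int_x^{x+\delta}g$. Putting $Y(z)=X_1(z)+X_1(-z)$, we obtain
\[
h(R):=R^2\int_0^1N(\delta)Y(R\delta)\,d\delta=\mathrm{const}+O(R^{-1/2}),\qquad R\to\infty .
\]
Also $h(R)=O(R^2)$ as $R\to0$. So the Mellin transform of $h$ extends to $-1<\Re s<1/2$, with no singularity except possibly at $s=0$.

On the other hand, $N(1)=0$. For $-1<\Re s<-1/2$, Fubini's theorem and integration by parts give
\[
\int_0^\infty h(R)R^{s-1}dR=\frac{m_1(s)}{s+1}\int_0^\infty Y(z)z^{s+1}dz .
\]
The last integral is holomorphic for $\Re s>-2$. At $s=i\tau$ it equals
\[
-2\,\Gamma(2+i\tau)\cosh\frac{\pi\tau}2\int\chi(\Omega)\,\Omega^{-1}(2\Omega)^{-2-i\tau}d\Omega ,
\]
which is nonzero if $\chi$ is supported close enough to $\Omega=1$. For such $\chi$ we conclude that $m_1$ has no pole at $i\tau$, a contradiction. Hence $\rho\equiv0$, that is, $q=\tilde q$.
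\end{proof}

\section{Proof of the uniqueness theorem}\label{S7}

For $\tilde v\in\cU$ let $\mathcal P(\tilde v)$ be the orthogonal projection of $l_2\times l_2$ onto the orthogonal complement of the range of $A(\tilde v)$. It equals $I-A(A^*A)^{-1}A^*$ and so is analytic in $\tilde v$. Let $\pi_1$ be the projection onto the first factor. Define an analytic operator-valued map on $H\times\cU$ by
\[
\Psi(v,\tilde v)=(A_1(v)-A_1(\tilde v))^*\pi_1\mathcal P(\tilde v).
\]
If $S\circ\sigma=S$, then $\Psi(v,\sigma(v))=0$ holds exactly when $d\sigma(v)^*$ fixes every relation at $\sigma(v)$.

Apply Proposition \ref{Psard} of Appendix \ref{AB} to the zero map on $H\times H$, and also to $\Psi$. Let $\mathcal G_0$ be the set $\cC_0\cap\cU$ with both exceptional sets removed. It is residual in $\cC_0$ by Corollary \ref{CU}.

Let $q\in\mathcal G_0$, $\tilde q\in\cC_0$ and $S(q)=S(\tilde q)$. The first application provides a map satisfying \eqref{hyp}. So $\tilde q\in\cU$, and $\Psi(q,\tilde q)=0$ by Proposition \ref{step1}. The second application then provides a map $\sigma$ which satisfies \eqref{hyp} and, in addition, $\Psi(v,\sigma(v))=0$ for all $v$ near $q$. Proposition \ref{step2} gives $\tilde q=q$.

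Finally, isospectral potentials have equal means, and adding a constant to a potential shifts all eigenvalues by that constant. Theorem \ref{main} therefore holds with $\mathcal G=\mathcal G_0+\mathbb R$. \qed

\appendix

\section{The range of the differential}\label{AA}

The finiteness of the kernel in the next statement is due to Carlson and Shubin \cite{CS}. We include a short proof, which also gives the closed range.

\begin{proposition}\label{Pclosed}
For every $q\in H$ the operator $A(q)$ has finite-dimensional kernel and closed range.
\end{proposition}

\begin{proof}
It suffices to show that if $\zeta_k\to0$ weakly and $A(q)\zeta_k\to0$, then $\|\zeta_k\|\to0$. We omit the index $k$. Consider the index reduction operators of Rundell and Sacks,
\[
\mathcal T_rf=f-4ry,\qquad y(x)=x^{2r-1}\int_x^1t^{-2r}f(t)\,dt .
\]
They are bounded on $L_2(0,1)$. The functions $f_j=\mathcal T_{\ell_j}\cdots\mathcal T_1\zeta$ satisfy
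\[
\int_0^1\bigl(2b_{\ell_j}(\omega x)^2-1\bigr)\zeta\,dx=(-1)^{\ell_j+1}\int_0^1f_j\cos2\omega x\,dx ,
\]
see \cite{RS} or \cite[Section 4]{GGHN}. From $f=(2r-1)y-xy'$ we get $(\mathcal T_rf)^2-f^2=8r(y^2+xyy')$. Hence
\begin{equation}\label{iso}
\int_0^1x(\mathcal T_rf)^2dx=\int_0^1xf^2dx,\qquad\|\mathcal T_rf\|^2-\|f\|^2=\frac{\|\mathcal T_rf-f\|^2}{4r}.
\end{equation}

By (F3) the sequence $\bigl(\int_0^1f_j\cos((2n+\ell_j)\pi x)\,dx\bigr)_n$ tends to zero in $l_2$. These cosines are orthogonal, and span a subspace of finite codimension among the functions with $f(1-x)=(-1)^{\ell_j}f(x)$. Therefore
\begin{equation}\label{par}
f_j(1-x)+(-1)^{\ell_j}f_j(x)\to0\quad\text{in }L_2 .
\end{equation}
It follows that $\|f_j\|^2-2\int_0^1xf_j^2\to0$. The first identity in \eqref{iso} now gives $\|f_2\|^2-\|f_1\|^2\to0$, and the second gives $f_2-f_1\to0$. The signs in \eqref{par} are opposite for $j=1,2$, so $f_1\to0$. Finally $\|\zeta\|\le\|f_1\|$ by \eqref{iso}.
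\end{proof}

\section{Analytic families of isospectral partners}\label{AB}

The following statement is an elementary analytic counterpart of the Sard--Smale theorem \cite{Smale}.

\begin{proposition}\label{Psard}
Let $\Psi$ be a real analytic map from an open set $\mathcal O\subset H\times H$ to a Banach space. There is a meagre set $\mathcal M\subset\cC_0$ with the following property. Suppose that $q\in\cC_0\setminus\mathcal M$, $(q,\tilde q)\in\mathcal O$, $S(\tilde q)=S(q)$ and $\Psi(q,\tilde q)=0$. Then on a neighborhood of $q$ in $H$ there is an analytic map $\sigma$ such that
\[
\sigma(q)=\tilde q,\qquad S(\sigma(v))=S(v),\qquad\Psi(v,\sigma(v))=0 .
\]
\end{proposition}

\begin{proof}
Let $(q_0,\tilde q_0)\in\mathcal O$ be an isospectral pair. Project the equation $S(\tilde v)=S(v)$ onto the range of $A(\tilde q_0)$. By Proposition \ref{Pclosed} and the implicit function theorem, the nearby solutions of the projected equation are $\tilde v=\varphi(v,z)$, where $\varphi$ is analytic and $z$ ranges over an open subset of some $\mathbb R^d$. By separability, countably many such neighborhoods cover all isospectral pairs. It thus suffices to prove the following claim and apply it to
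\[
\Theta(v,z)=\bigl(S(\varphi(v,z))-S(v),\ \Psi(v,\varphi(v,z))\bigr).
\]

\emph{Let $\Theta$ be analytic on an open subset of $H\times\mathbb R^d$. For $q\in\cC_0$ outside a meagre set, every zero $(q,z)$ lies on the graph of a locally defined analytic function $z(v)$ along which $\Theta$ vanishes.}

We argue by induction on $d$, and may assume that the domain is a product of balls. If $\Theta\equiv0$, a constant function will do. Otherwise let $f\not\equiv0$ be the composition of $\Theta$ with a continuous linear functional. Choose $z_0$ with $f(\cdot,z_0)\not\equiv0$. Since $\cC_0$ is continuously and densely embedded in $H$, the identity theorem shows that the zeros of $f(\cdot,z_0)$ are nowhere dense in $\cC_0$. We discard them. This settles the case $d=0$.

For the remaining $q$, each zero of $f(q,\cdot)$ has finite order. So each zero $(q,z)$ of $\Theta$ belongs to one of the sets
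\[
\{\partial_z^\alpha f=0,\ \partial_{z_l}\partial_z^\alpha f\ne0\}.
\]
Each of these countably many sets is a countable union of analytic graphs over open subsets of $H\times\mathbb R^{d-1}$. It remains to apply the induction hypothesis to the restriction of $\Theta$ to each graph.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CS} R. Carlson and C. Shubin, Spectral rigidity for radial Schr\"odinger operators, J. Differential Equations 113 (1994), 338--354.
\bibitem{CFH} H. Ch\'ebli, A. Fitouhi and M. M. Hamza, Expansion in series of Bessel functions and transmutations for perturbed Bessel operators, J. Math. Anal. Appl. 181 (1994), 789--802.
\bibitem{GGHN} D. Gobin, B. Gr\'ebert, B. Helffer and F. Nicoleau, On uniqueness of radial potentials for given Dirichlet spectra with distinct angular momenta, arXiv:2509.26485.
\bibitem{GGHN2} D. Gobin, B. Gr\'ebert, B. Helffer and F. Nicoleau, Inverse spectral analysis of singular radial AKNS operators, arXiv:2603.21961.
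\bibitem{GGHN3} D. Gobin, B. Gr\'ebert, B. Helffer and F. Nicoleau, Inverse spectral analysis for the MIT bag model, arXiv:2611.41163.
\bibitem{Kon} V. A. Kondrat'ev, Boundary value problems for elliptic equations in domains with conical or angular points, Trudy Moskov. Mat. Obshch. 16 (1967), 209--292.
\bibitem{KST} A. Kostenko, A. Sakhnovich and G. Teschl, Inverse eigenvalue problems for perturbed spherical Schr\"odinger operators, Inverse Problems 26 (2010), 105013.
\bibitem{KT} V. V. Kravchenko and S. M. Torba, Transmutation operators and a new representation for solutions of perturbed Bessel equations, arXiv:2005.10403.
\bibitem{Olver} F. W. J. Olver, Asymptotics and Special Functions, Academic Press, 1974.
\bibitem{PT} J. P\"oschel and E. Trubowitz, Inverse Spectral Theory, Academic Press, 1987.
\bibitem{RS} W. Rundell and P. E. Sacks, Reconstruction of a radially symmetric potential from two spectral sequences, J. Math. Anal. Appl. 264 (2001), 354--381.
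\bibitem{Ser} F. Serier, The inverse spectral problem for radial Schr\"odinger operators on $[0,1]$, J. Differential Equations 235 (2007), 101--126; arXiv:math/0509278.
\bibitem{SC} C. Shubin Christ, An inverse problem for the Schr\"odinger equation with a radial potential, J. Differential Equations 103 (1993), 247--259.
\bibitem{Smale} S. Smale, An infinite dimensional version of Sard's theorem, Amer. J. Math. 87 (1965), 861--866.
\end{thebibliography}

\end{document}
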